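\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thmu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

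\title[Higher cluster tilting for tame algebras]
{Higher cluster tilting for tame and derived tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 2$. We first prove that every $d$-cluster tilting subcategory of the module category of a tame algebra has an additive generator, which answers a question of Iyama for these algebras. We then consider a derived tame algebra $\La$ and a $d$-cluster tilting subcategory of $\Db(\La)$ closed under $[d]$. We show that $\La$ has finite global dimension and that the subcategory has finitely many indecomposables up to shift. For $d\geq 3$ we obtain a classification: the subcategory comes from a $d$-representation finite $d$-hereditary algebra, and outside Dynkin type there are exactly four possibilities for $d$ and the derived equivalence class of $\La$, all tubular. Finally, for every $d\geq 2$ we construct such a subcategory, over a wild algebra, that does not come from any $d$-representation finite $d$-hereditary algebra.
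\end{abstract}

\maketitle

\section{Introduction}

The main examples in higher homological algebra are Iyama's $d$-cluster tilting subcategories \cite{Iy07}. Inside a module category they are $d$-abelian \cite{Ja16}. Inside a triangulated category they are $(d+2)$-angulated, provided that they are closed under $[d]$ \cite{GKO}. For $d\geq2$ they are hard to find, and two basic questions about them arise for any finite dimensional algebra $\La$.

The first is due to Iyama \cite{Iy08}: does every $d$-cluster tilting subcategory of $\md\La$ have an additive generator? Ebrahimi and Nasr-Isfahani showed that this is equivalent to a bound on the lengths of its indecomposables, and to pure semisimplicity \cite{EN}. Further reformulations are given in \cite{FN}.

The second concerns the derived category. A $d$-representation finite $d$-hereditary algebra derived equivalent to $\La$ produces a $d$-cluster tilting subcategory of $\Db(\La)$ closed under $[d]$ \cite{Iy11}. We call the subcategories obtained in this way \emph{standard}. Which algebras have a $d$-cluster tilting subcategory closed under $[d]$, and is it always standard? Haugland, Jacobsen and Schroll answered this for gentle algebras \cite{HJS}: only type $A$ occurs, and every such subcategory is standard. They also classified the gentle algebras with a $d$-cluster tilting module. In Dynkin type the existence problem is covered by the criterion of Bin, Han and Hu \cite{BHH}, and Jasso determined the $2$-representation finite $2$-hereditary algebras that are derived equivalent to canonical algebras \cite{Ja15}.

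These classifications start from a description of the indecomposable objects. In this paper we treat all tame and all derived tame algebras, without such a description. Our first result answers Iyama's question in the tame case.

\begin{thmu}[see Theorem~\ref{thm:module}]\label{t1}
Let $\La$ be tame and $d\geq 2$. Then every $d$-cluster tilting subcategory of $\md\La$ has an additive generator.
\end{thmu}

Our main results concern the derived category. We make no assumption on the global dimension, so $\Db(\La)$ is not known in advance to have a Serre functor.

\begin{thmu}[see Theorem~\ref{thm:finite}]\label{t2}
Let $\La$ be derived tame and $d\geq2$, and let $\U\subseteq\Db(\La)$ be $d$-cluster tilting and closed under $[d]$. Then $\La$ has finite global dimension, and $\U$ has finitely many indecomposables up to shift. Moreover, either $\La$ is derived equivalent to the path algebra of a Dynkin quiver, or $\tau^\ell\La\cong\La$ in $\Db(\La)$ for some $\ell\geq1$.
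\end{thmu}

For $d\geq3$ we turn this into a classification.

\begin{thmu}[see Theorem~\ref{thm:class}]\label{t3}
Let $\La$ be derived tame and $d\geq3$. Every $d$-cluster tilting subcategory of $\Db(\La)$ closed under $[d]$ is standard. If $\La$ is not derived equivalent to the path algebra of a Dynkin quiver, then such a subcategory exists precisely in the following cases.
\[
\begin{array}{c|c|c}
d&\La\text{ is derived equivalent to}&\text{tubular type}\\\hline
3&KD_4\otimes KA_2&(3,3,3)\\
3&KA_5\otimes KA_2&(2,3,6)\\
4&KA_3\otimes KA_3&(2,4,4)\\
6&KA_2\otimes KA_5&(2,3,6)
\end{array}
\]
\end{thmu}

For $d=2$ we do not classify the algebras in the second alternative of Theorem~\ref{t2}; see Remark~\ref{rem:two}. Our last result shows that the second question has a negative answer for general algebras, so some hypothesis in Theorem~\ref{t3} is needed.

\begin{thmu}[see Theorem~\ref{thm:exotic}]\label{t4}
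For every $d\geq2$, the derived category of $(KD_6)^{\otimes d}$ has a $d$-cluster tilting subcategory that is closed under $[d]$ and is not standard.
\end{thmu}

Tameness enters only through the theorems of Crawley-Boevey \cite{CB} and Bautista \cite{Ba} that almost all indecomposables are fixed by $\tau$. Such objects cannot lie in a $d$-cluster tilting subcategory $\U$; this is how band objects are discarded in \cite{HJS}. We apply the two theorems instead to the \emph{cones of morphisms} in $\U$. For $d\geq2$ a cone determines the morphism up to automorphisms, and for suitable morphisms it has no summand fixed by $\tau$. Certain morphism spaces therefore have only finitely many orbits, and dimension counts in the style of Tits bound the objects of $\U$.

Section~\ref{sec:back} collects the background and the dimension counts. Section~\ref{sec:mod} treats module categories, and Section~\ref{sec:der} treats derived categories.

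\subsection{Conventions and notation}
Throughout, $d\geq2$ and $K$ is an algebraically closed field of any characteristic. The algebra $\La$ is basic, connected and finite dimensional, and $D=\Hom_K(-,K)$. Subcategories are full and closed under direct sums and summands, and objects are counted up to isomorphism. We write $[\V]$ for the ideal of morphisms factoring through $\add\V$.

For a perfect complex $X$ we put $\nu X=X\otimes^{\mathbf L}_\La D\La$, so that
\[
D\Hom(X,Y)\cong\Hom(Y,\nu X)\qquad\text{for all }Y\in\Db(\La).
\]
On perfect complexes we put $\tau=\nu[-1]$ and $\nu_d=\nu[-d]$. On modules, $\tau$ is the Auslander--Reiten (AR) translation.

\section{Background and preliminaries}\label{sec:back}

\subsection{\texorpdfstring{$d$}{d}-cluster tilting subcategories}
For a class $\U$ of objects in $\md\La$ or $\Db(\La)$, let ${}^{\perp_d}\U$ consist of the objects $X$ with $\Ext^i(X,\U)=0$ for $0<i<d$, and define $\U^{\perp_d}$ dually. A functorially finite subcategory $\U$ is \emph{$d$-cluster tilting} if $\U={}^{\perp_d}\U=\U^{\perp_d}$.

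Let $\U\subseteq\md\La$ be $d$-cluster tilting. We use the following facts from \cite[Theorems 1.4.1, 1.5, 2.2.3 and 2.3]{Iy07}. Every module $X$ has a resolution
\begin{equation}\label{eq:res}
0\to U_{d-1}\to\dots\to U_0\to X\to0\qquad(U_i\in\U).
\end{equation}
The functor $\tau_d=\tau\Omega^{d-1}$ gives a bijection from the non-projective indecomposables of ${}^{\perp_d}\La$ to the non-injective indecomposables of $(D\La)^{\perp_d}$. It restricts to a bijection between those lying in $\U$. For $X\in{}^{\perp_d}\La$, any module $Z$ and $0<i<d$, we have
\begin{equation}\label{eq:AR}
\Ext^i(Z,\tau_dX)\cong D\Ext^{d-i}(X,Z).
\end{equation}

Now let $\U\subseteq\Db(\La)$ be $d$-cluster tilting and closed under $[d]$, that is, $\U[d]=\U$. Then $\Hom(\U,\U[i])=0$ unless $d\mid i$. By \cite[Theorem 3.1]{IY},
\begin{equation}\label{eq:IY}
\Db(\La)=\U*\U[1]*\dots*\U[d-1].
\end{equation}
If $\La$ has finite global dimension, then $\nu_d\U=\U$ by \cite[Proposition 3.4]{IY}, and hence $\nu\U=\U$.

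\begin{lemma}\label{lem:approx}
Every $X\in\Db(\La)$ has a right $\U$-approximation $U\to X$ such that $\Hom(X,-)\to\Hom(U,-)$ is injective on $\U$. It also has a left $\U$-approximation $X\to U'$ such that $\Hom(-,X)\to\Hom(-,U')$ is injective on $\U$.
\end{lemma}

\begin{proof}
By \eqref{eq:IY} there is a morphism $U\to X$ with $U\in\U$ whose cone lies in $\U[1]*\dots*\U[d-1]$. This cone has no non-zero morphisms to or from $\U$. The second statement is dual.
\end{proof}

An algebra $\Gamma$ is \emph{weakly $d$-representation finite} if $\md\Gamma$ has a $d$-cluster tilting subcategory $\add M$. If also $\operatorname{gl.dim}\Gamma\leq d$, it is \emph{$d$-representation finite $d$-hereditary}. In that case
\begin{equation}\label{eq:stalk}
\add\{\nu_d^i\Gamma\mid i\in\Z\}=\add\{M[dj]\mid j\in\Z\}
\end{equation}
is $d$-cluster tilting in $\Db(\Gamma)$ \cite[Theorems 1.21 and 1.23]{Iy11}. Conversely, if $\operatorname{gl.dim}\Gamma\leq d$ and the left-hand side of \eqref{eq:stalk} is stable under $\nu$, then $\Gamma$ is $d$-representation finite $d$-hereditary \cite[Theorem 3.1]{IO}.

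\begin{definition}
A subcategory $\U\subseteq\Db(\La)$ is \emph{standard} if some triangle equivalence $\Db(\La)\simeq\Db(\Gamma)$, with $\Gamma$ a $d$-representation finite $d$-hereditary algebra, sends it to \eqref{eq:stalk}.
\end{definition}

\subsection{Tame algebras}
An algebra is \emph{tame} if its indecomposable modules of each dimension lie in finitely many one-parameter families. It is \emph{derived tame} if the same holds for the indecomposables $X\in\Db(\La)$ with each given \emph{cohomology dimension} $(\dim H^iX)_{i\in\Z}$; see \cite{GK,Ba}. We include representation finite and derived discrete algebras, respectively.

We call an indecomposable module, or an indecomposable perfect complex, \emph{homogeneous} if $\tau X\cong X$. Such an object has $\Ext^1(X,X)\neq0$.

\begin{theorem}\label{thm:hom}\leavevmode
\begin{enumerate}
\item \textup{(Crawley-Boevey \cite[Theorem D]{CB})} If $\La$ is tame, then all but finitely many indecomposable modules of each dimension are homogeneous.
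\item \textup{(Bautista \cite{Ba})} If $\La$ is derived tame, then all but finitely many indecomposables of $\Db(\La)$ of each cohomology dimension are homogeneous.
\end{enumerate}
\end{theorem}

The property in (1) was recently shown to characterize tame algebras \cite{CCWX}.

\subsection{Counting morphisms}
Let $\A$ be a Hom-finite Krull--Schmidt $K$-category. A \emph{class} of morphisms $A\to B$ is an orbit of $\Aut A\times\Aut B$ on $\A(A,B)$. If there are finitely many classes, then one of them is dense, and so
\begin{equation}\label{eq:tits}
\dim\A(A,B)\leq\dim\A(A,A)+\dim\A(B,B).
\end{equation}
Having finitely many classes passes to the quotient of $\A$ by any ideal. We call $\A$ \emph{discrete} if every $\A(A,B)$ has finitely many classes.

\begin{lemma}\label{lem:discrete}
Let $\A$ be discrete and $U\in\A$ indecomposable. Then $\A(U,U)\cong K[x]/(x^m)$ for some $m$, and $\dim\A(U,W)\leq4\dim\A(W,W)$ for all $W\in\A$.
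\end{lemma}

\begin{proof}
Let $J$ be the radical of $\A(U,U)$. The group $\Aut U\times\Aut U$ acts on $J/J^2$ by scalars. Hence $\dim J/J^2\leq1$, which gives the first claim.

Put $n=\dim\A(U,W)$. Then $x^n$ annihilates $\A(U,W)$, so $\Aut U$ acts on $\A(U,W^2)$ through a group of dimension at most $n$. The existence of a dense class gives $2n\leq n+4\dim\A(W,W)$.
\end{proof}

We call morphisms $x_i\colon X\to U_i$, for $1\leq i\leq m$, \emph{independent} if none of them can be written as $x_i=\sum_{j\neq i}g_jx_j$.

\begin{lemma}\label{lem:indep}
If $x_1,\dots,x_m$ are independent and $m>4\dim\A(X,X)$, then there are infinitely many classes of morphisms from $X^2$ to $B=\bigoplus_iU_i$.
\end{lemma}

\begin{proof}
For $\lambda\in K^m$ let $f_\lambda\colon X^2\to B$ have components $(x_i,\lambda_ix_i)$. If $f_\mu=gf_\lambda$ with $g=(g_{ij})\in\Aut B$, then
\[
(\mu_i-\lambda_i)x_i=\sum_{j\neq i}(\lambda_j-\lambda_i)g_{ij}x_j
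\]
for all $i$, so $\mu=\lambda$. Thus, for a fixed $f$, the constructible set
\[
\{(\lambda,h)\in K^m\times\Aut X^2\mid f_\lambda\in(\Aut B)fh\}
\]
projects injectively to $\Aut X^2$. The $\lambda$ for which $f_\lambda$ lies in the class of $f$ therefore form a set of dimension less than $m$. Finitely many such sets cannot cover $K^m$.
\end{proof}

We will also use that two right $\U$-approximations $B\to X$ with the same source differ by an automorphism of $B$. Indeed, each is the direct sum of the minimal approximation and a zero morphism.

\section{Weakly \texorpdfstring{$d$}{d}-representation finite tame algebras}\label{sec:mod}

In this section we show that a tame algebra with a $d$-cluster tilting subcategory is weakly $d$-representation finite. The proof is also the model for Proposition~\ref{prop:type}.

\begin{theorem}\label{thm:module}
If $\La$ is tame, then every $d$-cluster tilting subcategory $\U\subseteq\md\La$ has finitely many indecomposables.
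\end{theorem}

\begin{proof}
Let $G$ be the direct sum of $\La$, $D\La$ and the terms $U_i$ of a resolution \eqref{eq:res} of $\La/\rad\La$. Choose $G'\in\U$ such that $G$ is the direct sum of $\tau_dG'$ and an injective module. Put $V=G\oplus G'$.

\emph{Step 1: ${}^{\perp_d}V$ contains finitely many modules of each dimension.}
Let $X\in{}^{\perp_d}V$ be indecomposable and not projective, and suppose that $\tau_dX$ is homogeneous. Then $\Omega^{d-1}X$ and $\tau_dX$ have the same AR-translate, so they agree up to projective summands. Using \eqref{eq:AR} twice, we get
\begin{align*}
\Ext^d(X,G)&\cong\Ext^1(\tau_dX,\tau_dG')\\
&\cong D\Ext^{d-1}(G',\tau_dX)\cong\Ext^1(X,G')=0.
\end{align*}
Hence $\Ext^i(X,G)=0$ for $1\leq i\leq d$. Dimension shifting along \eqref{eq:res} gives $\Ext^1(X,\La/\rad\La)=0$, a contradiction. So $\tau_dX$ is not homogeneous. It determines $X$, and its dimension is bounded in terms of $\dim X$. The claim follows from Theorem~\ref{thm:hom}(1).

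\emph{Step 2: $\A=\U/[V]$ is discrete.}
Let $A,B\in\U$, and fix a left $\add V$-approximation $a\colon A\to V'$. It is injective since $D\La\in\add V$. For $f\colon A\to B$ form the exact sequence
\[
0\to A\xrightarrow{(f,a)}B\oplus V'\to X_f\to0 .
\]
Applying $\Hom(-,V)$ shows that $X_f\in{}^{\perp_d}V$. By Step 1, only finitely many modules $X_f$ occur. The map $B\oplus V'\to X_f$ is a right $\U$-approximation because $\Ext^1(\U,A)=0$. So if $X_f\cong X_g$, then $(f,a)$ and $(g,a)$ are in the same class. Then $f$ and $g$ are in the same class in $\A$.

\emph{Step 3: the indecomposables of $\U$ have bounded dimension.}
Let $t(X)$ be the top of the $\End(V)$-module $\Hom(V,X)$. As $\La\in\add V$,
\[
\dim X\leq\dim\End(V)\cdot\dim t(X).
\]
The functor $t$ on $\md\La$ is finitely presented, and hence so is $Dt$ \cite{AR}. Since $\U$ is contravariantly finite, there are $W\in\U$ and an epimorphism $\Hom(-,W)\to Dt$ of functors on $\U$.

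Let $U\in\U$ be indecomposable and not in $\add V$. Every morphism $V\to U$ is radical, so $t$ vanishes on all morphisms from $U$ to $\add V$. The surjection $\Hom(U,W)\to Dt(U)$ therefore factors through $\A(U,W)$. By Step 2 and Lemma~\ref{lem:discrete}, we get $\dim t(U)\leq4\dim\End(W)$.

As $\U\subseteq{}^{\perp_d}V$, Steps 1 and 3 prove the theorem.
\end{proof}

\section{\texorpdfstring{$d$}{d}-cluster tilting subcategories of derived categories}\label{sec:der}

In Sections~\ref{ss:fin} and~\ref{ss:class}, the algebra $\La$ is derived tame, and $\U\subseteq\Db(\La)$ is $d$-cluster tilting and closed under $[d]$.

\subsection{Finiteness}\label{ss:fin}
Applying \eqref{eq:IY} to $\La/\rad\La$, we find an object $G\in\U$ that generates $\Db(\La)$ as a thick subcategory. A complex $X$ is perfect if and only if $\Hom(X,(\La/\rad\La)[i])=0$ for $i\gg0$. Hence, for $X\in\U$,
\begin{equation}\label{eq:perf}
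X\text{ is perfect}\iff\Hom(X,G[dj])=0\text{ for }j\gg0 .
\end{equation}
We add to $G$ the target of a left $\U$-approximation of $\bigoplus_{i=0}^{d-1}\La[-i]$. Then every $X\in\U$ satisfies
\begin{equation}\label{eq:size}
\sum_i\dim H^iX\leq\sum_j\dim\Hom(G,X[dj]).
\end{equation}

\begin{lemma}\label{lem:cones}
Let $B\in\U$, and let $A\in\Db(\La)$ satisfy $\Hom(\U,A[1])=0$. The morphisms $A\to B$ whose cones have no homogeneous summand form finitely many classes.
\end{lemma}

\begin{proof}
The cohomology dimension of a cone is bounded by that of $B\oplus A[1]$. By Theorem~\ref{thm:hom}(2), only finitely many such cones occur. The map from $B$ to the cone is a right $\U$-approximation. Hence morphisms with isomorphic cones give isomorphic triangles, and so lie in the same class.
\end{proof}

\begin{lemma}\label{lem:width}
Let $X\in\U$ be indecomposable and not perfect. An independent family of morphisms from $X$ to objects of $\U$ has at most $4\dim\End(X)$ members.
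\end{lemma}

\begin{proof}
Otherwise, by Lemmas~\ref{lem:indep} and~\ref{lem:cones}, the cone of some morphism $X^2\to B$ in $\U$ has a homogeneous summand $Y$. The triangle shows that $\Hom(Y,\U[i])=0$ for $2\leq i<d$, and that the functor $\Hom(Y[-1],-)$ on $\U$ is a quotient of $\Hom(X^2,-)$. This functor is non-zero, since $Y\notin\U$. So it has a simple quotient supported at $X$.

Its dual is $\Hom(-,\tau Y)\cong\Hom(-,Y)$. Thus there is a non-zero morphism $X\to Y$ that vanishes on all radical morphisms $U\to X$ in $\U$. Composing with a left approximation from Lemma~\ref{lem:approx}, we obtain a non-zero morphism $s\colon X\to U'$ in $\U$ with the same property.

Let $z\colon X\to Z$ be any non-zero morphism in $\U$. Complete it to a triangle $C\to X\to Z\to C[1]$, and take a right approximation $U\to C$ as in Lemma~\ref{lem:approx}. The composite $U\to X$ is annihilated by $z$, so it is radical, and $s$ vanishes on it. By Lemma~\ref{lem:approx}, $s$ vanishes on $C$. Hence $s$ factors through $z$.

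For $j\gg0$ we have $\Hom(G[dj],U')=0$, and therefore $\Hom(X,G[dj])=0$. This contradicts \eqref{eq:perf}.
\end{proof}

\begin{proposition}\label{prop:gldim}
The algebra $\La$ has finite global dimension.
\end{proposition}

\begin{proof}
Suppose not. Then $G$ has an indecomposable summand $X_0$ that is not perfect. We claim that some indecomposable summand $X$ of $G$ admits, for every $a$, a non-zero composite
\begin{equation}\label{eq:through}
G[-di]\to X\to G[dj]\qquad\text{with }i,j\geq a.
\end{equation}
We may assume that $a>0$ and that $\Hom(G[dj],G)=0$ for $j\geq a$. Let $m>4\dim\End(X_0)$. By \eqref{eq:perf} there are non-zero morphisms $X_0\to G[dj_l]$ for $1\leq l\leq m$, with $j_1\geq a$ and $j_{l+1}\geq j_l+a$. By Lemma~\ref{lem:width} they are not independent. So there is a non-zero composite $X_0\to G[dj_k]\to G[dj_l]$ with $k\neq l$, and necessarily $k<l$. Passing to a summand of the middle term and shifting gives \eqref{eq:through}. As $G$ has finitely many indecomposable summands, one $X$ works for all $a$. It is not perfect, by \eqref{eq:perf}.

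Given a non-zero composite $Y\xrightarrow{y}X\to Z$ as in \eqref{eq:through}, let $Z\to I$ be the projection of an injective resolution of $Z$ onto its terms of degree at most $n$. For $n\gg0$ it induces an injection on $\Hom(Y,-)$. Let $I\to U$ be a left approximation as in Lemma~\ref{lem:approx}. The composite
\[
x\colon X\to Z\to I\to U
\]
then satisfies $xy\neq0$.

We carry out this construction for $l=1,2,\dots$. At stage $l$ we take $a$ so large that
\[
\Hom(Y_l,I_k)=0=\Hom(Z_l,U_k)\qquad\text{for all }k<l.
\]
The first condition can be met because $I_k$ is a bounded complex of injectives. Suppose that $x_l=\sum_{k\neq l}g_kx_k$. For $k>l$ we have $g_kx_k=0$, as it factors through a morphism $Z_k\to U_l$. For $k<l$ we have $x_ky_l=0$, as it factors through a morphism $Y_l\to I_k$. This gives $x_ly_l=0$, which is false. So we have arbitrarily large independent families, contradicting Lemma~\ref{lem:width}.
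\end{proof}

From now on $\nu$ is a Serre functor with $\nu\U=\U$, and $\bigoplus_i\Hom(X,Y[i])$ is finite dimensional for all $X$ and $Y$.

\begin{proposition}\label{prop:type}
The category $\U$ has finitely many indecomposables up to powers of $[d]$.
\end{proposition}

\begin{proof}
Put $V=G\oplus\nu G$, $\V=\add\{V[dj]\mid j\in\Z\}$ and $\A=\U/[\V]$.

\emph{Step 1: $\A$ is discrete.}
Let $A,B\in\U$, and fix a left $\V$-approximation $a\colon A\to V'$. For any $f\colon A\to B$, the cone $C$ of $(f,a)$ satisfies $\Hom(C,V[i])=0$ whenever $d\nmid i$. For a homogeneous summand $Y$ of $C$ we would have
\[
\Hom(Y,G[i])\cong\Hom(\nu Y,\nu G[i])\cong\Hom(Y,\nu G[i-1]).
\]
This vanishes for every $i$, since $d$ cannot divide both $i$ and $i-1$. That is impossible, as $G$ generates $\Db(\La)$. By Lemma~\ref{lem:cones}, the morphisms $(f,a)$ lie in finitely many classes. Hence so do the morphisms $f$ in $\A$.

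\emph{Step 2: measuring size in $\A$.}
Choose a radical morphism $r\colon V\to V''$ in $\V$ through which all radical morphisms from $V$ to $\V$ factor, and let $t$ be the cokernel of $\Hom(r,-)$. Then $\bigoplus_jt(U[dj])$ is the top of $\bigoplus_j\Hom(V,U[dj])$ as a module over the finite dimensional algebra $R=\bigoplus_j\Hom(V,V[dj])$.

The functor $Dt$ is the kernel of $\Hom(-,\nu r)$. A right $\U$-approximation of the cocone of $\nu r$ therefore gives an epimorphism $\Hom(-,W)\to Dt$ on $\U$, with $W\in\U$. Let $U\in\U$ be indecomposable and not in $\V$. As in the proof of Theorem~\ref{thm:module}, the surjection $\Hom(U,W)\to Dt(U)$ factors through $\A(U,W)$. Put
\[
n=\sum_j\dim\A(U[dj],W).
\]
By \eqref{eq:size}, we have $\sum_i\dim H^iU\leq n\dim R$. Since $U$ is indecomposable, consecutive degrees in which it has cohomology differ by at most $\operatorname{gl.dim}\La$. Hence there is an integer $c$, independent of $U$, with two properties: the cohomology of $U$ lies in an interval of length at most $cn$, and $\Hom(U[dj],U)\neq0$ for at most $cn$ values of $j$.

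\emph{Step 3: $n$ is bounded.}
Let $\B$ be the quotient of $\A$ by the ideal of morphisms annihilated by all the functors $\A(-,W[dj])$. It is discrete, and $\B(-,W[dj])=\A(-,W[dj])$. Put $w=4\dim\End(W)$. By Lemma~\ref{lem:discrete}, each space $\B(U,W[dj])$ has dimension at most $w$, and $\B(U,U)\cong K[x]/(x^m)$. This algebra acts faithfully on the sum of these spaces, so $m\leq w$. Using Lemma~\ref{lem:discrete} again, we get $\dim\B(U[dj],U)\leq4w$ for all $j$.

Apply \eqref{eq:tits} in $\B$ to $\bigoplus_{j=1}^LU[dj]$ and $\bigoplus_{j=1}^LW[dj]^q$. Dividing by $L$ and letting $L\to\infty$ gives
\[
qn\leq4wcn+q^2\sum_j\dim\Hom(W[dj],W).
\]
With $q=4wc+1$, this bounds $n$ independently of $U$.

Thus the indecomposables of $\U$ have finitely many cohomology dimensions up to powers of $[d]$. None of them is homogeneous, so Theorem~\ref{thm:hom}(2) completes the proof.
\end{proof}

\begin{theorem}\label{thm:finite}
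The algebra $\La$ has finite global dimension, and $\U$ has finitely many indecomposables up to shift. If $\La$ is not derived equivalent to the path algebra of a Dynkin quiver, then there is $\ell\geq1$ such that $\tau^\ell\La\cong\La$ and $\tau^\ell U\cong U$ for all $U\in\U$.
\end{theorem}

\begin{proof}
Only the last statement remains to be proved. The functor $\nu$ permutes the finitely many $[d]$-orbits of indecomposables in $\U$. So for some $\ell\geq 1$ we have $\tau^\ell U\cong U[m_U]$ for every indecomposable $U\in\U$. If $\bigoplus_i\Hom(U,U'[i])$ is non-zero, then $m_U=m_{U'}$, because this space is finite dimensional. As $\La$ is connected and $\U$ generates $\Db(\La)$, all the $m_U$ are equal.

Suppose that $\Db(\La)$ has no homogeneous object. Then $\La$ is derived discrete by Theorem~\ref{thm:hom}(2). By Vossieck's theorem \cite{Vo}, it is gentle or derived equivalent to the path algebra of a Dynkin quiver. In the gentle case it is derived equivalent to a path algebra of type $A$, by the main theorem of \cite{HJS}. Both possibilities are excluded.

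So there is a homogeneous object $Y$. Choosing $U$ with $\bigoplus_i\Hom(U,Y[i])\neq0$, we get $m_U=0$ as above. Finally, $\La\in U_0*\dots*U_{d-1}[d-1]$ for some $U_i\in\U$, and the same then holds for every $\tau^{\ell j}\La$. These objects have bounded cohomology dimension and no self-extensions. By Theorem~\ref{thm:hom}(2) only finitely many of them occur, and we replace $\ell$ by a multiple.
\end{proof}

\subsection{Classification}\label{ss:class}
For $\La=K$ the subcategory $\U$ is clearly standard, so we assume $\La\neq K$ until Theorem~\ref{thm:class}.

By Theorem~\ref{thm:finite}, the category $\U$ is locally bounded. Let $\md\U$ be the category of contravariant functors of finite length on $\U$, and write $FX=\Hom(-,X)|_\U$. The functors $\nu$ and $[d]$ induce exact autoequivalences $\nu$ and $\sigma$ of $\md\U$. Since $D\Hom(U,-)\cong F\nu U$, the category $\md\U$ is Frobenius, with AR-translation $\tau_\U=\nu\Omega^2$. No simple functor is projective, as otherwise $\Db(K)$ would be a direct factor of $\Db(\La)$.

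The next lemma is essentially contained in \cite{GKO} and \cite{IY}.

\begin{lemma}\label{lem:period}
Let $M\in\md\U$ have no projective summand. Its minimal projective resolution gives an exact sequence
\[
0\to\sigma^{-1}M\to FU_{d+1}\to\dots\to FU_0\to M\to0 .
\]
Each of $U_0$ and $U_{d+1}$ lies in the thick subcategory generated by the other $d+1$ objects $U_i$. If $M$ is simple, then $U_{d+1}\cong\nu_dU_0$.
\end{lemma}

\begin{proof}
Put $X_0=U_0$, and form triangles $X_i\to U_i\to X_{i-1}\to X_i[1]$ for $1\leq i\leq d$. Here $U_1\to U_0$ is the minimal presentation of $M$, and the other maps $U_i\to X_{i-1}$ are minimal right $\U$-approximations. By induction on $i$, for $0<j<d$ the functor $F(X_i[j])$ is $M$ if $j=i$ and zero otherwise. Hence $U_{d+1}:=X_d$ lies in $\U$.

The kernel of $FX_i\to FU_i$ is $F(X_{i-1}[-1])$. It is zero for $i<d$ and equals $\sigma^{-1}M$ for $i=d$. This gives the sequence, which is minimal at $FU_{d+1}$ because $\sigma^{-1}M$ has no projective summand. The triangles give the second claim. The last holds because $FU_{d+1}$ is the injective envelope of $\sigma^{-1}M$.
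\end{proof}

In particular, each indecomposable $U\in\U$ is linked by non-zero morphisms to $\nu_dU$. It is also linked to $\nu U$, and hence to $U[d]$. As $\La$ is connected, $\U$ is connected.

We now give a criterion for $\U$ to be standard. It is a version of the familiar construction of tilting objects from slices.

\begin{lemma}\label{lem:height}
Suppose that $\hgt$ is an integer valued function on the indecomposables of $\U$ that increases strictly along non-zero non-isomorphisms. Suppose also that $\nu$ increases $\hgt$ by a constant $c$, and that $\nu_d^{-1}$ increases it by a constant $e$. Then the sum $T$ of the indecomposables $U$ with $0\leq\hgt U<e$ is a tilting object, and $\U$ is standard.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:period} to the simple top of $FU$. The resulting sequence is minimal both as a projective and as an injective resolution. So the indecomposable summands of the non-zero objects $U_1,\dots,U_d$ have heights strictly between $\hgt U-e$ and $\hgt U$. Thus $e>0$. Also $c\geq0$, since $\Hom(U,\nu U)\neq0$. Hence $[d]$ increases heights by $c+e\geq e$, and $T$ is a finite sum. By upward and downward induction on the height, Lemma~\ref{lem:period} shows that $T$ generates $\U$, and hence $\Db(\La)$.

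Comparing heights gives $\Hom(T,T[dj])=0$ for $j<0$, and
\begin{align*}
D\Hom(T,T[dj])&\cong\Hom(T,\nu_dT[d(1-j)])=0&&\text{for }j\geq1,\\
D\Hom(\nu T,T[dj])&\cong\Hom(T,\nu_d^2T[d(2-j)])=0&&\text{for }j\geq2.
\end{align*}
So $T$ is tilting, and $\Gamma=\End(T)$ satisfies $\Ext^i_\Gamma(D\Gamma,\Gamma)=0$ for $i>d$. The global dimension of $\Gamma$ is finite, and is therefore at most $d$. Since $\U=\add\{\nu_d^iT\mid i\in\Z\}$ is stable under $\nu$, the criterion following \eqref{eq:stalk} applies.
\end{proof}

We will find a height function in the AR-quiver of $\md\U$. The following lemma controls the shape of this quiver.

\begin{lemma}\label{lem:three}
Let $d\geq3$, and let $M,N\in\md\U$ have no projective summands. If $M$ and $\nu^2\Omega^3N$ have no common non-zero summand, then there are finitely many classes of morphisms $N\to M$ in the stable category of $\md\U$.
\end{lemma}

\begin{proof}
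Let $\pi\colon P\to M$ be a projective cover and $\iota\colon M\to FB$ an injective envelope. Let $C$ be the cone of the morphism in $\U$ that gives the minimal presentation of $N\oplus P$. Then
\[
FC=N\oplus P,\qquad F(C[-1])=\Omega^2N,\qquad F(C[1])=0,
\]
where the last equality uses $d\geq3$. Applying $\Hom(-,B)$ to the triangle defining $C$ shows that $\Hom(C,B)\cong\Hom(FC,FB)$.

For $u\colon N\to M$, let $g_u\colon C\to B$ correspond to $\iota\circ(u,\pi)$, and let $X$ be its cone. The long exact sequence gives $FX\cong\Omega^{-1}M$ and $F(X[-2])\cong\Omega^2N$. Suppose that $Y$ is a homogeneous summand of $X$. Then $F(Y[i])\cong\nu^iFY$ for all $i$. It follows that $FY$ is non-zero, and that it is a summand of both $\Omega^{-1}M$ and $\nu^2\Omega^2N$. This contradicts the hypothesis.

By Lemma~\ref{lem:cones}, the $g_u$ lie in finitely many classes. Suppose that $g_v=\beta g_u\alpha$ for automorphisms $\alpha$ and $\beta$. Then $F\beta$ restricts to an automorphism of $M$, the common image of $Fg_u$ and $Fg_v$. So $u$ and $v$ lie in the same class in the stable category.
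\end{proof}

\begin{proposition}\label{prop:AR}
Let $d\geq3$, and suppose that $\tau^\ell U\cong U$ for some $\ell\geq1$ and all $U\in\U$. Then $\U$ is locally representation finite, and the stable AR-quiver of $\md\U$ is $\Z\Delta$ for a Dynkin diagram $\Delta$. Every non-zero non-isomorphism between indecomposables of $\md\U$ gives a path in the AR-quiver.
\end{proposition}

\begin{proof}
Note that $d\mid\ell$, since $U[\ell]\cong\nu^\ell U\in\U$. Let $M\in\md\U$ be indecomposable and not projective. By Lemma~\ref{lem:period},
\begin{equation}\label{eq:drift}
\tau_\U^{d+2}M\cong\nu^{d+2}\sigma^{-2}M.
\end{equation}
So $\tau_\U^{(d+2)\ell}$ acts on dimension vectors as $\sigma^{-\ell(d-2)/d}$ does. In particular, $M$ is not $\tau_\U$-periodic.

By \eqref{eq:drift}, the function $f(M)=\sum_{i=0}^{d+1}\operatorname{length}(\tau_\U^iM)$ is constant on $\tau_\U$-orbits. It induces a subadditive function on the tree class of each stable component. By \cite{HPR}, the tree class is $A_\infty$ if this function is unbounded, and it is Dynkin or $A_\infty$ if the function is not additive.

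\emph{The tree class $A_\infty$ does not occur.}
As there are no periodic modules, such a component would be $\Z A_\infty$. Choose a vertex $L$ of quasi-length at least $7$. For $a,b\geq0$ with $a+b\leq5$, let $L_{a,b}$ be the vertex reached from $L$ by $a$ arrows that raise the quasi-length and $b$ arrows that lower it. Let $\Q$ be the quotient of the stable category by the ideal generated by all other indecomposables.

For $Z=L_{a,b}$, every morphism to $Z$ from one of these other indecomposables factors through the middle term of the AR-triangle. The AR-triangle therefore induces an exact sequence
\[
\Q(-,L_{a-1,b-1})\to\Q(-,L_{a-1,b}\oplus L_{a,b-1})\to\rad_\Q(-,L_{a,b})\to0,
\]
in which terms with a negative index are zero. By induction on $a+b$, we get $\rad_\Q(L_{a',b'},L_{a,b})=0$ whenever $a'+b'\geq a+b$. Moreover, the numbers $\delta_{a,b}=\dim\Q(L,L_{a,b})$ satisfy $\delta_{0,0}=1$ and
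\[
\delta_{a,b}-\delta_{a-1,b}-\delta_{a,b-1}+\delta_{a-1,b-1}\geq0 .
\]
Summing over a rectangle gives $\delta_{a,b}\geq1$.

Among the six modules $L_{a,5-a}$, choose five that differ from $\nu^2\Omega^3L$, and let $M$ be their sum. Then $\dim\Q(L^2,M)\geq10$, while the endomorphism rings of $L^2$ and $M$ in $\Q$ have dimensions $4$ and $5$. By \eqref{eq:tits}, there are infinitely many classes of morphisms $L^2\to M$. This contradicts Lemma~\ref{lem:three}.

\emph{Conclusion.}
The function $f$ is now bounded on each stable component. So lengths are bounded on each component of the AR-quiver. We use Auslander's argument \cite[VI.1]{ARS}. By the Harada--Sai lemma, a non-zero non-isomorphism between indecomposables, one of which lies in a given component, gives a path of bounded length in that component. As $\U$ is connected, there is only one component, and each projective maps non-trivially to only finitely many indecomposables.

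The component contains projectives, so $f$ is not additive and the tree class is a Dynkin diagram $\Delta$. Since there are no periodic modules, the stable AR-quiver is $\Z\Delta$ \cite{Ri}.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\La$ be derived tame and $d\geq3$. Every $d$-cluster tilting subcategory $\U\subseteq\Db(\La)$ closed under $[d]$ is standard. If $\La$ is not derived equivalent to the path algebra of a Dynkin quiver, then such a subcategory exists if and only if $\La$ is derived equivalent to $K\Delta\otimes KA_{d-1}$, where $(d,\Delta)$ is one of
\[
(3,D_4),\qquad(3,A_5),\qquad(4,A_3),\qquad(6,A_2).
\]
\end{theorem}

\begin{proof}
For a Dynkin diagram $\Delta$, the quiver $\Z\Delta$ has an integer valued function $\hgt$ that increases by $1$ along arrows and decreases by $2$ under the translation. Every automorphism of $\Z\Delta$ changes $\hgt$ by a constant. If $\La\neq K$ is derived equivalent to $K\Delta$, then $\Z\Delta$ is the AR-quiver of $\Db(\La)$ \cite{Ha}, and Lemma~\ref{lem:height} shows that $\U$ is standard.

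Otherwise, Theorem~\ref{thm:finite} and Proposition~\ref{prop:AR} apply. We take $\hgt$ on the stable AR-quiver $\Z\Delta$ of $\md\U$, and put $\hgt U=\hgt FU=\hgt(\rad FU)+1$. Then every arrow of the full AR-quiver increases $\hgt$ by $1$. So Lemma~\ref{lem:height} applies, and $\U$ is standard.

It remains to identify $\La$ in this case. Let $\nu$ increase heights by $c$, and let $\Omega^{-1}$ increase them by $h$. As $\nu^\ell U\cong U[\ell]$, the functor $\sigma$ increases heights by $dc$. The relations $\tau_\U=\nu\Omega^2$ and $\Omega^{d+2}M\cong\sigma^{-1}M$ give $2h=c+2$ and $(d+2)h=dc$. Hence
\[
h=\frac{2d}{d-2},\qquad c=2h-2>0.
\]

Let $P$ be the sum of the indecomposables of $\U$ with $0\leq\hgt<c$, and put $B=\End(P)$. The quiver of $B$ is acyclic. We have $\Hom(P,\nu^jP)=0$ for $j<0$. By Serre duality, $\Hom(P,\nu^jP)=0$ for $j>1$, and $\Hom(P,\nu P)\cong DB$ as bimodules. So the objects $\nu^jP$, whose summands exhaust the indecomposables of $\U$, form the repetitive category of $B$.

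This category is locally representation finite. Hence $B$ is derived equivalent to the path algebra of a Dynkin quiver \cite{AHR,Ha}. The stable category of $\md\U$ is triangle equivalent to $\Db(B)$ \cite{Ha}, so the Dynkin type is $\Delta$. In $\Db(K\Delta)$ the shift increases heights by the Coxeter number. Thus $\Delta$ has Coxeter number $2d/(d-2)$, which leaves exactly the four listed pairs.

In Lemma~\ref{lem:height} we have $e=(d-1)c$, so $T=P\oplus\nu P\oplus\dots\oplus\nu^{d-2}P$. Its endomorphism ring is the replicated algebra $B^{(d-2)}$. By \cite[Corollary 1.3]{La}, this algebra is derived equivalent to $B\otimes KA_{d-1}$, and hence to $K\Delta\otimes KA_{d-1}$.

For the converse, let $B=K\Delta$, where we give $A_5$ an orientation invariant under its reflection. In each of the four cases $\nu^dB\cong B[2]$; see \cite{HI}. Chan, Iyama and Marczinzik prove that if $B$ has finite global dimension and $\nu^lB\cong B[m]$, with $l\geq2$ and $l+m\geq3$, then $B^{(l-2)}$ is $n$-representation finite $n$-hereditary for $n=l+m-2$ \cite[Section 3.2]{CIM}. So $B^{(d-2)}$ is $d$-representation finite $d$-hereditary, and \eqref{eq:stalk} gives the required subcategory.
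\end{proof}

The algebras in Theorem~\ref{thm:class} are derived equivalent to the tubular canonical algebras of the types listed in Theorem~\ref{t3} \cite{KLM}. In particular, they are derived tame. The Dynkin diagrams that occur for a given $d$ are obtained by applying \cite[Theorem A]{BHH} to the orbit category $\Db(K\Delta)/[d]$; note that the index $d$ there is our $d-1$.

\begin{remark}\label{rem:two}
The first paragraph of the proof also works for $d=2$. What remains open for $d=2$ is whether the algebras with $\tau^\ell\La\cong\La$ in Theorem~\ref{thm:finite} must be derived equivalent to tubular algebras. The tubular types $(2,2,2,2)$, $(2,4,4)$ and $(2,3,6)$ do occur \cite{Ja15}.
\end{remark}

\subsection{A subcategory that is not standard}
We now drop the assumption of derived tameness. We detect non-standard subcategories as follows.

\begin{lemma}\label{lem:onedeg}
If $X$ and $Y$ are indecomposable objects of a standard subcategory, then $\Hom(X,Y[i])\neq0$ for at most one $i$.
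\end{lemma}

\begin{proof}
After applying a power of $\nu_d$, we may assume that $X$ is a projective $\Gamma$-module. By \eqref{eq:stalk}, $Y$ is a stalk complex.
\end{proof}

We use Iyama--Yoshino mutation \cite[Proposition 2.6 and Theorem 5.1]{IY}. Let $\La$ have finite global dimension, let $\U\subseteq\Db(\La)$ be $d$-cluster tilting, and let $\E\subseteq\U$ be functorially finite with $\nu_d\E=\E$. Then the cocones of the right $\E$-approximations of objects of $\U$ form a $d$-cluster tilting subcategory $\mu\U$ containing $\E$. Minimal approximations give a bijection between the indecomposables of $\U$ and of $\mu\U$ outside $\E$. If $\U$ and $\E$ are closed under $[d]$, then so is $\mu\U$.

\begin{theorem}\label{thm:exotic}
Let $d\geq2$ and $\La=(KD_6)^{\otimes d}$. Then $\Db(\La)$ has a $d$-cluster tilting subcategory that is closed under $[d]$ and is not standard.
\end{theorem}

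\begin{proof}
The orientation of $D_6$ does not affect $\Db(\La)$. We choose it so that the irreducible maps between the projective $KD_6$-modules are $P_1\to P_2\to P_3\to P_4$, $P_4\to P_5$ and $P_4\to P_6$. We have $\tau^{-5}P_j\cong P_j[1]$. Knitting gives the following values of $\dim\Hom(P_2,\tau^{-i}P_j)$.
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
j=1&0&1&0&0&1\\
j=2&1&1&0&1&1\\
j=3&1&1&1&1&0\\
j=4&1&2&1&0&0\\
j=5,6&1&1&0&0&0
\end{array}
\]

By \cite[Corollary 1.5]{HI}, the algebra $\La$ is $d$-representation finite $d$-hereditary. Let $\U=\add\{\nu_d^i\La\mid i\in\Z\}$. On tensor products, $\nu_d$ acts as $\tau$ in each factor, so $\nu_d^{-5}U\cong U[d]$ for $U\in\U$. Put $E=P_2^{\otimes d}$ and $\E=\add\{\nu_d^iE\mid i\in\Z\}$. This subcategory consists of finitely many $[d]$-orbits, so it is functorially finite. We show that $\mu^2\U$ is not standard.

For an object $X$, consider the graded module $\bigoplus_i\Hom(\nu_d^iE,X)$ over the graded algebra $R=\bigoplus_i\Hom(\nu_d^iE,E)$. Let $p(X)$ be its Hilbert series. By the table and the K\"unneth formula,
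\[
p(E)=1+q+q^3+q^4,\qquad p\bigl(P_1\otimes P_3^{\otimes(d-1)}\bigr)=q.
\]
So $X_0=\nu_d^{-1}\bigl(P_1\otimes P_3^{\otimes(d-1)}\bigr)$ has $p(X_0)=1$. Let $X_1\in\mu\U$ and $X_2\in\mu^2\U$ be the indecomposables obtained from $X_0$ by mutation. As $\Hom(\E,X_j[-1])=0$, the approximation triangles induce short exact sequences of $R$-modules. The modules attached to $X_1$ and $X_2$ are thus the first two syzygies of the simple $R$-module.

Since $\nu E\cong\nu_d^{-4}E$, Serre duality gives $R_4=R_1R_3$. As $R_2=0$, the radical of $R$ is minimally generated in degrees $1$ and $3$. Therefore
\[
p(X_2)=(q+q^3)\,p(E)-(q+q^3+q^4)=q^2+q^4+q^5+q^6+q^7 .
\]
Put $E'=\nu_d^2E$. The coefficients of $q^2$ and $q^7$ show that $\Hom(E',X_2)$ and $\Hom(E',X_2[d])$ are both non-zero. As $E'$ and $X_2$ are indecomposable objects of $\mu^2\U$, Lemma~\ref{lem:onedeg} completes the proof.
\end{proof}

\end{document}
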